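# Gross-Neveu models with O(p)_L×O(q)_R chiral symmetry: Multisoliton solution of Zakharov-Mikhailov models, twisted baryons and soliton decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zakharov-Mikhailov model is dual to a Gross-Neveu model with O(2)_L×O(2)_R chiral symmetry, whose large $N$ solitons have been worked out in a few special cases. We give the solution for any number of solitons in closed form, for all symmetry groups O(p)_L×O(q)_R. Two real matrices $K$ and $C$ specify a mean field, which can be made self-consistent if and only if $\|\ln K-\ln K^T\|\le\pi$. For $p=q$ we show that the dressing method with exponential seeds has no further self-consistent solutions, and that scattering factorizes. The spectrum contains twisted baryons, which join two vacua of the same phase and are produced in generic baryon-kink collisions. For $p>q$ the massive solitons are unstable, and exact solutions describe their decay into massless waves.

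## I. INTRODUCTION

Three classical spinor models in 1+1 dimensions were shown to be integrable by Zakharov and Mikhailov (ZM) [1]. Two of them become the Gross-Neveu (GN) model [2] and its chiral version [3] upon quantization. The third has the Lagrangian

$$
\mathcal L_{\rm ZM}=i\Psi_1^{(i)*}\partial_-\Psi_1^{(i)}+i\Psi_2^{(i)*}\partial_+\Psi_2^{(i)}+\frac{g^2}{2}\big(\Psi_1^{(i)*}\Psi_1^{(j)}-\Psi_1^{(j)*}\Psi_1^{(i)}\big)\big(\Psi_2^{(i)*}\Psi_2^{(j)}-\Psi_2^{(j)*}\Psi_2^{(i)}\big).\tag{1}
$$

Color indices $i,j$ are summed, the subscripts 1 and 2 denote left- and right-handed fields, and

$$
x^\pm=\tfrac12(t\pm x),\qquad \partial_\pm=\partial_t\pm\partial_x .\tag{2}
$$

Soliton dynamics in the first two models is well understood at large $N$. The baryon and breather of Dashen, Hasslacher and Neveu (DHN) [4] and the twisted kink of Shei [5] belong to a family of time-dependent Hartree-Fock (TDHF) solutions found by Dunne and Thies [6]. Takahashi [7] extended this family to square complex matrix mean fields, including symmetric and antisymmetric ones. Thies [8] cast it into a form adapted to the U(p)_L×U(p)_R model.

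Model (1) is equivalent to the "perfect" GN model, in which chiral and Cooper pair condensates compete [9]. Thies [10] showed that it is dual to a GN model with O(2)_L×O(2)_R symmetry. By selecting real mean fields among the U(2) solutions, he obtained the kink, two-kink scattering, a baryon and a breather. He left open the problem of finding closed expressions for any number of bound states. Recent exact work on GN models, such as Ref. [11], concerns matter at finite density and does not address this problem.

Here we solve it for arbitrary numbers $p\ge q$ of left- and right-handed flavors. For $p=q$ the solutions necessarily lie within Takahashi's complex family. Our contribution is to determine exactly which members are real and self-consistent, to exclude other exponential seeds, and to derive the outcome of all collisions. The list of solitons in Ref. [10] turns out not to be closed under scattering. For $p>q$ the mean field is rectangular and the vacuum contains massless fermions. We know of no earlier self-consistent solitons in this setting, and their behavior is qualitatively different: they decay. All results refer to the leading order in $1/N$.

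The plan of the paper is as follows. Section II introduces the models. We construct mean fields and spinors in Sec. III and solve the self-consistency problem in Sec. IV. Energy and momentum are computed in Sec. V. Sections VI and VII treat the elementary solitons and their scattering, and Sec. VIII their decay for $p>q$. Section IX extends the duality to multiflavor ZM models, and Sec. X contains a summary.

## II. GROSS-NEVEU MODEL WITH O(p)_L×O(q)_R SYMMETRY

Let $\psi_{1a}$ ($a=1,\dots,p$) and $\psi_{2b}$ ($b=1,\dots,q$) be complex chiral fermions with $N$ colors. With color contracted in each bilinear, we consider

$$
\mathcal L=i\psi_1^\dagger\partial_-\psi_1+i\psi_2^\dagger\partial_+\psi_2+\frac{g^2}{2}\sum_{a,b}\big(\psi_{1a}^\dagger\psi_{2b}+\psi_{2b}^\dagger\psi_{1a}\big)^2 .\tag{3}
$$

The case $p=q=1$ is the GN model, and $p=q=2$ is the model of Ref. [10]. The TDHF equations are

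$$
i\partial_-\psi_1=\Delta^\dagger\psi_2,\qquad i\partial_+\psi_2=\Delta\psi_1,\tag{4}
$$

$$
\Delta=-2Ng^2\,{\rm Re}\sum_{\rm occ}\psi_2\psi_1^\dagger .\tag{5}
$$

The mean field $\Delta$ is a real $q\times p$ matrix. Throughout, Re and Im are taken entry by entry.

For constant $\Delta$, the energy density is a sum of $q$ GN expressions, one for each singular value of $\Delta$. At the minimum all singular values therefore equal the dynamical mass, which we set to 1. With the cutoff $|k|<\Lambda/2$ we have

$$
\frac{Ng^2}{\pi}\ln\Lambda=1,\qquad \Delta=\Delta_0,\qquad \Delta_0\Delta_0^T=1 .\tag{6}
$$

The vacuum manifold is O(p)/O(p−q). It has two components for $p=q$ and is connected for $p>q$. The matrix $P=\Delta_0^T\Delta_0$ projects onto the massive left-handed flavors, and the other $p-q$ flavors stay massless.

The vacuum spinors are the $p$ columns of

$$
\psi_1^0=\exp\!\big(-i\zeta x^+-iPx^-/\zeta\big),\qquad \psi_2^0=\Delta_0\psi_1^0/\zeta,\qquad \zeta\in\mathbb R .\tag{7}
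$$

The momentum is $(1/\zeta-\zeta)/2$ in the massive columns and $-\zeta/2$ in the massless ones. In both cases the normalized measure $dk/2\pi$ becomes $d\zeta/4\pi$. The Dirac sea consists of the modes with $\zeta<0$.

## III. TRANSPARENT MEAN FIELDS AND THEIR SPINORS

We use the dressing method in Takahashi's form [7], with a matrix spectral parameter as in Ref. [12]. Let $K$ be a real $n\times n$ matrix whose eigenvalues have positive real part, and let $C$ be a real $p\times n$ matrix. Put

$$
C_\parallel=PC,\qquad C_\perp=(1-P)C,\qquad Y=Kx^+-K^{-1}x^- .
$$

Let $Q_\parallel\geq0$ and $Q_\perp\ge0$ be the unique solutions of

$$
K^TQ_\parallel+Q_\parallel K=C_\parallel^TC_\parallel,\qquad K^TQ_\perp+Q_\perp K=C_\perp^TC_\perp .\tag{8}
$$

We always assume $Q_\parallel>0$. Since $Q_\parallel=\int_{-\infty}^0 e^{K^Ts}C_\parallel^TC_\parallel e^{Ks}ds$, this means that $C_\parallel K^ju=0$ for all $j\ge 0$ implies $u=0$. Define

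$$
F=C_\parallel e^{Y}+C_\perp e^{Kx^+},\qquad G=-i\Delta_0FK^{-1},\qquad B=e^{Y^T}Q_\parallel e^{Y}+e^{K^Tx^+}Q_\perp e^{Kx^+}.\tag{9}
$$

The pair $(F,G)$ solves Eq. (4) with $\Delta=\Delta_0$, and

$$
\partial_+B=K^TB+BK=F^TF,\qquad \partial_-B=-G^\dagger G .\tag{10}
$$

The seeds of the dressing are the columns of $\Phi=(\Phi_1,\Phi_2)=(FL,GL)$, where $L$ is a constant complex matrix with linearly independent columns.

For $p=q$ this covers all linearly independent seeds that are finite sums of exponentials times polynomials and decay at $x\to-\infty$. To see this, take the smallest real vector space that is closed under $\partial_+$ and contains the real and imaginary parts of the upper components. It has finite dimension, and $\partial_+\partial_-=-1$ holds on it. A basis of this space is a matrix $F$ of the form (9), with $K$ representing $\partial_+$. Linear independence of the basis is the condition $Q_\parallel>0$.

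Now introduce

$$
\Omega=1+L^\dagger BL,\qquad W=\Phi\,\Omega^{-1},\qquad r=(K^T-i\zeta)^{-1},\qquad \beta=L^\dagger rF^T\psi_1^0 ,
$$

and

$$
\Delta=\Delta_0-iW_2\Phi_1^\dagger,\qquad \psi=\psi^0-W\beta .\tag{11}
$$

These functions are smooth because $\Omega\ge1$. We have

$$
\partial_+\Omega=\Phi_1^\dagger\Phi_1,\quad \partial_-\Omega=-\Phi_2^\dagger\Phi_2,\quad \partial_+\beta=\Phi_1^\dagger\psi_1^0,\quad \partial_-\beta=-\Phi_2^\dagger\psi_2^0 .
$$

It follows that $i\partial_+W_2=\Delta_0W_1-iW_2\Phi_1^\dagger W_1=\Delta W_1$, and likewise $i\partial_-W_1=\Delta^\dagger W_2$. Furthermore,

$$
i\partial_+\psi_2=\Delta_0\psi_1^0-\Delta W_1\beta-iW_2\Phi_1^\dagger\psi_1^0=\Delta\psi_1,
$$

and likewise $i\partial_-\psi_1=\Delta^\dagger\psi_2$. Thus both $W$ and $\psi$ solve Eq. (4).

These spinors form a complete orthonormal set. At fixed $t$, $\Omega^{-1}$ runs from 1 at $x\to-\infty$ to 0 at $x\to\infty$, because $Q_\parallel>0$. Also,

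$$
\tfrac12\Phi^\dagger\Phi=\partial_x\Omega,\qquad \tfrac12W^\dagger W=-\partial_x\Omega^{-1}.\tag{12}
$$

Hence the columns of $W/\sqrt2$ are orthonormal bound states. The continuum spinors are $\psi=(1-\mathcal V)\psi^0$, where $\mathcal V$ has the kernel $\frac12W(x)\Phi(y)^\dagger$ for $y<x$ and zero otherwise. For $y<x$, Eq. (12) gives

$$
(\mathcal V^\dagger\mathcal V)(x,y)=\mathcal V(x,y),\qquad (\mathcal V\mathcal V^\dagger)(x,y)=\mathcal V(x,y)-\tfrac12W(x)W(y)^\dagger .
$$

Together with the adjoint relations, this shows that $1-\mathcal V$ is an isometry onto the orthogonal complement of the bound states.

## IV. REALITY AND SELF-CONSISTENCY

We fill the dressed continuum with $\zeta<0$. The bound states receive a Hermitian occupation matrix $0\le\nu\le1$, whose eigenvalues are the fractions of filled colors. We now determine when the mean field (11) is real and satisfies Eq. (5).

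### A. A uniqueness property

Both questions lead to the following statement. *Let $X,\Gamma,\Gamma'$ be constant matrices with $X^T=-X$. If*

$$
\Delta_0FK^{-1}(1+\Gamma B)^{-1}X(1+B\Gamma')^{-1}F^T=0\tag{13}
$$

*for all $x$ and $t$, then $X=0$.*

To prove it, multiply by $\Delta_0^T$ from the right and write $c=\Delta_0C$. By Eq. (9), $B=e^{Y^T}B_0e^{Y}$ with $B_0$ independent of $x^+$. Equation (13) then takes the form

$$
cK^{-1}(1+\epsilon)\,e^{Y}Xe^{Y^T}(1+\epsilon')\,c^T=0,
$$

where $\epsilon$ and $\epsilon'$ vanish exponentially for $x^+\to-\infty$ at fixed $x^-$.

Regard $X$ as a vector in $\mathbb C^n\otimes\mathbb C^n$, and set $K_1=K\otimes1$, $K_2=1\otimes K$. Suppose $X\neq0$, and decompose it into generalized eigenvectors of $K_1+K_2$. Let $X_0\ne0$ collect those whose eigenvalues have the smallest real part that occurs. It is again antisymmetric. Its contribution is an exponential polynomial in $x^+$, and all other contributions are exponentially smaller. It must therefore vanish by itself:

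$$
(c\otimes c)\,K_1^{-1}\exp\!\big[(K_1+K_2)x^+-(K_1^{-1}+K_2^{-1})x^-\big]X_0=0 .
$$

By differentiation, $(c\otimes c)K_1^{-1}fX_0=0$ for every $f$ in the algebra $\mathcal A$ generated by $K_1+K_2$ and $K_1^{-1}+K_2^{-1}$. Both generators have their spectrum in the right half plane. Their inverses therefore belong to $\mathcal A$, and so does their ratio $K_1K_2$.

Transposition gives the same relation with $K_2^{-1}$ in place of $K_1^{-1}$. Adding the two relations shows that $(c\otimes c)fX_0=0$ for all $f\in\mathcal A$. Since $K_1^{-1}$ obeys a quadratic equation over $\mathcal A$, the space $\mathcal A+K_1^{-1}\mathcal A$ is an algebra, and it contains $K_1$ and $K_2$. Hence $cK^jX_0(cK^l)^T=0$ for all $j,l\geq0$. The condition $Q_\parallel>0$ now gives $X_0=0$, a contradiction.

### B. Reality

Put $\Gamma=LL^\dagger$ and $\mathcal G=L\Omega^{-1}L^\dagger=(1+\Gamma B)^{-1}\Gamma=\Gamma(1+B\Gamma)^{-1}$. Then $\Delta=\Delta_0(1-FK^{-1}\mathcal GF^T)$, and

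$$
\Delta-\Delta^*=-\Delta_0FK^{-1}(1+\Gamma B)^{-1}(\Gamma-\Gamma^*)(1+B\Gamma^*)^{-1}F^T .
$$

The matrix $\Gamma-\Gamma^*$ is antisymmetric. By Sec. IV A, $\Delta$ is real if and only if $\Gamma$ is real. In that case a unitary change of basis among the bound states makes $L$ real, which we assume from now on.

### C. Gap equation

The continuum spinors are

$$
\psi_1=(1-F\mathcal GrF^T)\psi_1^0,\qquad \psi_2=(\Delta_0/\zeta-G\mathcal GrF^T)\psi_1^0 .
$$

Equations (9) and (10) imply

$$
rF^TFr^\dagger=Br^\dagger+rB,\qquad \Delta_0Fr^\dagger/\zeta=iG/\zeta+Gr^\dagger .\tag{14}
$$

Multiplying out, we obtain

$$
\begin{aligned}
\psi_2\psi_1^\dagger&=\frac{\Delta}{\zeta}-G\big[(1-\mathcal GB)r^\dagger\mathcal G+\mathcal Gr(1-B\mathcal G)\big]F^T\\
&=\frac{\Delta}{\zeta}-G(1+\Gamma B)^{-1}\big(r^\dagger\Gamma+\Gamma r\big)(1+B\Gamma)^{-1}F^T .
\end{aligned}\tag{15}
$$

The momentum cutoff restricts the sea to $1/\Lambda<-\zeta<\Lambda$, up to terms that vanish for $\Lambda\to\infty$. The massless columns have no cutoff near $\zeta=0$, but they are bounded there, so the same range can be used for them.

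By Eq. (6), the first term of Eq. (15) reproduces the left-hand side of Eq. (5). For the second term we need

$$
\int_{-\Lambda}^0r^\dagger\,d\zeta=\frac\pi2-i\ln K+i\ln\Lambda+O(\Lambda^{-1}),
$$

with the principal logarithm, which is a real matrix. The $\ln\Lambda$ cancels against the adjoint integral. After adding the bound state contribution $\frac12W_2\nu W_1^\dagger$, Eq. (5) reduces to

$$
{\rm Re}\Big\{G(1+\Gamma B)^{-1}\Big[L\nu L^T-\frac\Gamma2-\frac{(\ln K)\Gamma-\Gamma\ln K^T}{2\pi i}\Big](1+B\Gamma)^{-1}F^T\Big\}=0 .
$$

Here $G$ is imaginary and the other factors outside the square bracket are real. Only the imaginary part of the bracket contributes, and this part is antisymmetric. By Sec. IV A, the gap equation is equivalent to

$$
L({\rm Im}\,\nu)L^T=-\frac1{2\pi}\big[(\ln K)\Gamma-\Gamma\ln K^T\big].\tag{16}
$$

Apply Eq. (16) to a vector $u$ with $L^Tu=0$. We get $\Gamma(\ln K^T)u=0$, so the kernel of $\Gamma$ is invariant under $\ln K^T$. The range of $L$ is then invariant under $\ln K$, and hence under $K$. Writing $KL=LK'$, we can replace the data $(K,C,L)$ by $(K',CL,1)$. Thus $L=1$ without loss of generality.

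Condition (16) now reads ${\rm Im}\,\nu={\rm Im}\,\nu_0$, where

$$
\nu_0=\frac1{2\pi}\int_{-\infty}^0(r+r^\dagger)\,d\zeta=\frac12+\frac{\ln K-\ln K^T}{2\pi i}.\tag{17}
$$

If $\nu$ is an allowed solution, so is $1-\nu^*$, and so is their average $\nu_0$. An allowed solution therefore exists exactly when $0\le\nu_0\le1$. This proves our main result.

*The mean field*

$$
\boxed{\ \Delta=\Delta_0\big[1-FK^{-1}(1+B)^{-1}F^T\big]\ }\tag{18}
$$

*solves the TDHF problem of model (3) if and only if ${\rm Im}\,\nu={\rm Im}\,\nu_0$. Such an occupation exists if and only if, in operator norm,*

$$
\boxed{\ \|\ln K-\ln K^T\|\le\pi .\ }\tag{19}
$$

*Every real self-consistent mean field of the form (11) is of the form (18). For $p=q$, this exhausts all seeds built from finitely many exponentials and polynomials.*

Takahashi [7] remarked, without proof, that self-consistent solutions outside the Dunne-Thies class seem to be rare. The argument following Eq. (16) shows that, for the orthogonal models and these seeds, self-consistency forces the defining property of that class: the seeds span a space invariant under translations.

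## V. ENERGY AND MOMENTUM

Let $\mathcal D=\det(1+B)$. We compute $T_{++}=\langle\frac i2\psi_1^\dagger\overleftrightarrow{\partial_+}\psi_1\rangle$, with the vacuum value subtracted, by point splitting along $x^+$.

Write $\psi_1=M\psi_1^0$ with $M=1-W_1rF^T$. From Eq. (10),

$$
\partial_+W_1=W_1\big[(K+K^T)\Omega^{-1}-K^T\big],\qquad \partial_+M=-W_1(K+K^T)\Omega^{-1}rF^T .
$$

Using Eq. (14), one finds $MM^\dagger=1-W_1(r+r^\dagger)W_1^T$ and

$$
i(\partial_+\psi_1)\psi_1^\dagger=\zeta-i(\partial_+W_1)(r+r^\dagger)W_1^T .\tag{20}
$$

The first term is the vacuum part. By Eq. (17), the second term and the bound states together give $\frac N2{\rm Re\,tr}[i(\partial_+W_1)(\nu-\nu_0)W_1^T]$. This vanishes, since $W_1$ and $\nu-\nu_0$ are real.

What remains is the contribution from $|\zeta|\to\infty$, where $M=1-iF\Omega^{-1}F^T/\zeta+O(\zeta^{-2})$. Since ${\rm tr}\,F\Omega^{-1}F^T=\partial_+\ln\mathcal D$, at large $|\zeta|$ and small splitting $\epsilon$ we have

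$$
{\rm tr}\,\psi_1(x^++\tfrac\epsilon2)\,\psi_1(x^+-\tfrac\epsilon2)^\dagger=e^{-i\zeta\epsilon}\Big[p-\frac{i\epsilon}{\zeta}\,\partial_+^2\ln\mathcal D+\dots\Big].
$$

Applying $i\partial_\epsilon$ produces the term $-i\epsilon\,e^{-i\zeta\epsilon}\partial_+^2\ln\mathcal D$, which is absent at coincident points. It survives the limit $\epsilon\to0$, because $\int_{-\infty}^0e^{-i\zeta\epsilon}d\zeta=i/\epsilon$. All other corrections are at most $O(\epsilon\ln\epsilon)$. Hence

$$
T_{++}=\frac N{4\pi}\,\partial_+^2\ln\mathcal D .
$$

The other components follow from the conservation laws $\partial_-T_{++}+\partial_+T_{+-}=0$ and $\partial_-T_{+-}+\partial_+T_{--}=0$, integrated from the vacuum at $x^+\to-\infty$. With $T^{00}=\frac12(T_{++}+T_{--})+T_{+-}$ and $T^{01}=\frac12(T_{--}-T_{++})$, we get

$$
T^{00}=\frac N{2\pi}\,\partial_x^2\ln\mathcal D,\qquad T^{01}=-\frac N{2\pi}\,\partial_t\partial_x\ln\mathcal D .\tag{21}
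$$

For $x\to\infty$, $\ln\mathcal D$ approaches $2\,{\rm tr}\,Y+\ln\det Q_\parallel$. The total energy and momentum are therefore

$$
\mathcal E=\frac N{2\pi}{\rm tr}\,(K^{-1}+K),\qquad \mathcal P=\frac N{2\pi}{\rm tr}\,(K^{-1}-K).\tag{22}
$$

## VI. KINK, TWISTED BARYON AND BREATHER

In this section and the next, $p=q$ and $\Delta_0=1$. We write $Q=Q_\parallel$. An eigenvalue $\eta e^{i\phi}$ of $K$ belongs to a soliton with velocity $(1-\eta^2)/(1+\eta^2)$, so $\eta=1$ in the rest frame.

The vacuum at $x\to\infty$ is

$$
U=1-CK^{-1}Q^{-1}C^T .\tag{23}
$$

Equation (8) gives $UU^T=1$ and $\det U=\det(-K^{-1}Q^{-1}K^TQ)=(-1)^n$.

For $n=1$ and $K=1$ we obtain the kink $\Delta=1-(1+\tanh x)\hat v\hat v^T$, with a real unit vector $\hat v$. It joins the two components of O(p). Its mass is $N/\pi$, the known GN value [4].

Next let $n=2$, with eigenvalues $e^{\pm i\phi}$ and $0<\phi<\pi/2$. We go to a complex eigenbasis $(e,e^*)$ with $Ke=e^{i\phi}e$. In this basis the unit matrix in $1+B$ becomes a Gram matrix $\omega$. By rescaling $e$ we can arrange

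$$
\omega=\begin{pmatrix}\cosh\lambda&\sinh\lambda\\ \sinh\lambda&\cosh\lambda\end{pmatrix}.
$$

Translations in $x$ and $t$ multiply the polarization vector $Ce$ by an arbitrary complex number. We may thus take $Ce=\sqrt{2\cos\phi}\,\hat v$, with $\hat v^\dagger\hat v=1$ and $\hat v^T\hat v=\rho\in[0,1]$. Note that $\hat v$ need not be real.

With $V=e^{2x\cos\phi}$ and $\vartheta=2t\sin\phi-\phi$, we have $B_{11}=B_{22}=V$ and $B_{21}=B_{12}^*=\rho V\cos\phi\,e^{i\vartheta}$. Equation (18) becomes

$$
\begin{aligned}
\Delta&=1-\frac{4V\cos\phi}{\mathcal D}\,{\rm Re}\Big[(\cosh\lambda+V)e^{-i\phi}\,\hat v\hat v^\dagger-\big(\rho V\cos\phi+e^{i\vartheta}\sinh\lambda\big)\hat v\hat v^T\Big],\\
\mathcal D&=1+2V\big(\cosh\lambda-\rho\cos\phi\sinh\lambda\cos\vartheta\big)+(1-\rho^2\cos^2\phi)V^2 .
\end{aligned}\tag{24}
$$

The eigenvalues of $\nu_0$ are $\frac12\pm\frac\phi\pi\cosh\lambda$, so condition (19) reads $\phi\cosh\lambda\le\pi/2$. The mass is $(2N/\pi)\cos\phi$, independently of $\rho$ and $\lambda$. For $\rho=1$ we recover the baryon ($\lambda=0$) and the breather ($\lambda\ne0$) of Ref. [10], whose angle $\theta$ is $\pi/2-\phi$.

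To display the solutions with $\rho<1$, take $p=2$, $\lambda=0$ and $\hat v=(\cos\gamma,i\sin\gamma)$. Then $\rho=\cos2\gamma$, and we define $\sigma=\hat v^\dagger\tau_2\hat v=\sin2\gamma$. In the decomposition $\Delta=S_0+S_1\tau_1+S_3\tau_3-iP_2\tau_2$ we find $S_1=0$ and

$$
\begin{aligned}
\mathcal D&=1+2V+(\sin^2\phi+\sigma^2\cos^2\phi)V^2,\\
\mathcal DS_0&=1+2V\sin^2\phi+(\sin^2\phi-\sigma^2\cos^2\phi)V^2,\\
\mathcal DS_3&=-2\rho V\cos^2\phi,\\
\mathcal DP_2&=-\sigma V(1+V)\sin2\phi .
\end{aligned}\tag{25}
$$

This static "twisted baryon" connects the vacuum 1 with the vacuum $e^{i\Theta\tau_2}$, where

$$
\tan\frac\Theta2=\sigma\cot\phi .\tag{26}
$$

At $\sigma=0$ it is the DHN baryon. At $\sigma=\pm1$ it reduces to $(1+Ve^{i\Theta\tau_2})/(1+V)$, which is Shei's twisted kink in the $(S_0,P_2)$ plane. The two classic solitons are thus joined by a family of equal mass. The statement of Ref. [10] that no kink connects two points of the same vacuum circle holds only for solitons with a single bound state.

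## VII. SCATTERING OF ANY NUMBER OF SOLITONS

Let $K$ be diagonalizable. Choose a real basis in which $K=\bigoplus_jK_j$, where the eigenvalues of $K_j$ have modulus $\eta_j$ and the $\eta_j$ are distinct. Each block describes one cluster moving at a common velocity. In this basis the unit matrix in $1+B$ becomes a matrix $\omega>0$, which need not be block diagonal. Equation (18) reads

$$
\Delta[K,C,\omega]=1-CK^{-1}\big(Q+E^T\omega E\big)^{-1}C^T,\qquad E=e^{-Y}.\tag{27}
$$

We follow cluster $j$ for $t\to\pm\infty$, keeping $\eta_jx^+-x^-/\eta_j$ bounded. Let $I$ denote the clusters on its left and $J$ those on its right. For $t\to\infty$, $I$ consists of the clusters with $\eta_l>\eta_j$, and for $t\to-\infty$ of those with $\eta_l<\eta_j$. Then $E_I$ and $E_J^{-1}$ vanish exponentially, while $E_j^{\pm1}$ stay bounded.

Factor $1\oplus1\oplus E_J$ and its transpose out of $Q+E^T\omega E$. The remaining matrix is uniformly positive definite, and we may drop $E_I$ and $E_J^{-1}$ in it. In the inverse, the rows and columns belonging to $J$ tend to zero. The remaining block is the inverse of a Schur complement,

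$$
\begin{pmatrix}Q_{II}&Q_{Ij}\\ Q_{jI}&Q_{jj}+E_j^T\tilde\omega_jE_j\end{pmatrix}^{-1},\qquad \tilde\omega_j=\omega_{jj}-\omega_{jJ}\omega_{JJ}^{-1}\omega_{Jj}.\tag{28}
$$

Now restrict all matrices to $I\cup j$, and put

$$
A=Q_{II}^{-1}Q_{Ij},\qquad S=\begin{pmatrix}-A\\1\end{pmatrix},\qquad \tilde C_j=CS,\qquad \tilde Q_j=S^TQS .
$$

The matrix (28) equals $(Q_{II}^{-1}\oplus0)+S(\tilde Q_j+E_j^T\tilde\omega_jE_j)^{-1}S^T$. The $I$ block of $QS$ vanishes, so Eq. (8) gives

$$
K_j^T\tilde Q_j+\tilde Q_jK_j=\tilde C_j^T\tilde C_j,\qquad C_I^T\tilde C_j=Q_{II}(AK_j-K_IA).\tag{29}
$$

The second relation implies $CK^{-1}S=U_I\tilde C_jK_j^{-1}$, where $U_I$ is the vacuum (23) built from $(K_I,C_I)$. Inserting this into Eq. (27), we arrive at

$$
\Delta[K,C,\omega]-U_I\,\Delta[K_j,\tilde C_j,\tilde\omega_j]\longrightarrow0\qquad(t\to\pm\infty),\tag{30}
$$

with an exponentially small error. Along rays between the clusters, the same argument gives $\Delta\to U_I$. Every cluster keeps its velocity and its mass, and by Eq. (22) the clusters carry the total energy.

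Each asymptotic cluster again satisfies condition (19). Indeed, this condition bounds the bilinear form $\omega\ln K-(\ln K^T)\omega$ in terms of the metric $\omega$. Restricting both to the vectors $(0,u,-\omega_{JJ}^{-1}\omega_{Jj}u)$ gives the same bound for $(K_j,\tilde\omega_j)$.

If $K_je=\kappa e$, Eq. (8) determines $Q_{Ij}e$. The polarization $v=C_je$ is therefore replaced by

$$
\tilde v=T_I(\kappa)\,v,\qquad T_I(\kappa)=1-C_IQ_{II}^{-1}(\kappa+K_I^T)^{-1}C_I^T .\tag{31}
$$

Equations (28), (30) and (31) give the outcome of an arbitrary collision.

Suppose now that $\omega$ is block diagonal, so that $\tilde\omega_j=\omega_j$. Schur complements can be taken one block at a time, and by Eq. (29) each step preserves Eq. (8). Interchanging two neighboring clusters therefore changes only their own matrices $\tilde C$, by the two-body rule. The full collision is a product of two-body collisions, and the result does not depend on their order. Factorized polarization maps of this kind are familiar from vector and matrix solitons [13].

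As an example, a kink with eigenvalue $\eta_0$ and real polarization $\hat v_0$ has

$$
T(\kappa)=1-\frac{2\eta_0}{\kappa+\eta_0}\,\hat v_0\hat v_0^T .\tag{32}
$$

For a second kink with $\kappa=\eta\eta_0$, polarized at an angle $\alpha$ to the first, the shift is governed by $|T\hat v|^2=1-4\eta\cos^2\alpha/(1+\eta)^2$. This is the coefficient of $V_1V_2$ in the two-kink denominator of Ref. [10].

Now let the kink, with $\hat v_0=(1,0)$, overtake a DHN baryon with real incoming polarization $\tilde v=(\cos\alpha,\sin\alpha)$. Write $\kappa/\eta_0=e^{y+i\phi}$, where $y$ is the relative rapidity. The outgoing polarization is

$$
T^{-1}\tilde v=\Big(\coth\frac{y+i\phi}{2}\,\cos\alpha,\ \sin\alpha\Big).
$$

It is complex, and its twist parameter is

$$
\sigma_{\rm out}=\frac{\sin\phi\,\sin2\alpha}{\cosh y+\cos\phi\,\cos2\alpha}.\tag{33}
$$

Unless the two polarizations are parallel or orthogonal, the DHN baryon leaves the collision as a twisted baryon. The solitons (25) are thus needed for a closed scattering theory.

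## VIII. DECAY OF SOLITONS FOR p > q

For $C_\perp=0$, Eq. (18) embeds the solitons of the O(q)_L×O(q)_R model into the larger model. Call this solution $\Delta_{\rm in}$. We now switch on $C_\perp$ such that $Q_\perp>0$. This holds for generic $C_\perp$, however small, if the eigenvalues of $K$ are simple. The occupation can be left unchanged, since $\nu_0$ depends on $K$ only.

With $a_0=1$, $a_\perp=e^{Kx^+}$ and $a_\parallel=e^Y$, we have

$$
\begin{aligned}
\Delta&=\Delta_0-\Delta_0CK^{-1}a_\parallel\,\Omega^{-1}\big(C_\parallel a_\parallel+C_\perp a_\perp\big)^T,\\
\Omega&=a_0^Ta_0+a_\parallel^TQ_\parallel a_\parallel+a_\perp^TQ_\perp a_\perp .
\end{aligned}\tag{34}
$$

All three matrices $a_j\Omega^{-1/2}$ are bounded. If a ratio $a_ja_l^{-1}$ is exponentially small, then so is $a_j\Omega^{-1/2}$. In that case $a_j$ can be set to zero with an exponentially small error. This follows from

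$$
\Omega'^{-1}-\Omega^{-1}=\Omega'^{-1}(\Omega-\Omega')\,\Omega^{-1},
$$

where $\Omega'$ lacks the term $j$ and obeys the same bounds for the remaining factors. The relevant ratios are

$$
a_\perp a_0^{-1}=e^{Kx^+},\qquad a_\perp a_\parallel^{-1}=e^{K^{-1}x^-}.
$$

Recall that $x^++x^-=t$. For $t\to-\infty$, at least one of $x^\pm$ is at most $t/2$ at every point. Hence $a_\perp$ can be dropped everywhere, which gives $\Delta_{\rm in}$. The same estimate applies to the spinors.

For $t\to\infty$, we can drop $a_0$ wherever $x^+\ge t/2$. This gives

$$
\Delta_{\rm out}(x^-)=\Delta_0\big(1-\mathcal CK^{-1}\mathcal Q^{-1}\mathcal C^T\big),\qquad \mathcal C=C_\perp+C_\parallel e^{-K^{-1}x^-},\tag{35}
$$

where $K^T\mathcal Q+\mathcal QK=\mathcal C^T\mathcal C$. At all other points $x^-\ge t/2$. There $a_\parallel$ is negligible, and both $\Delta$ and $\Delta_{\rm out}$ are exponentially close to $\Delta_0$. The bracket in Eq. (35) has the form (23), so it is orthogonal. We have proved the following result.

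*If $Q_\perp>0$, the self-consistent mean field (18) approaches the massive multisoliton solution $\Delta_{\rm in}$ for $t\to-\infty$. For $t\to\infty$ it approaches $\Delta_{\rm out}(x^-)$, a wave that lies on the vacuum manifold and moves to the right at the speed of light. Both limits are uniform in $x$ and exponentially fast.*

The energy splits in a simple way. On every timelike ray with $t\to\infty$, $\ln\mathcal D$ approaches $2x^+{\rm tr}\,K+\ln\det Q_\perp$. By Eq. (21), no energy is left inside the light cone. The amount $\frac N{2\pi}{\rm tr}\,K$ escapes to the left in the massless fermions, and the wave (35) carries $\frac N{2\pi}{\rm tr}\,K^{-1}$ to the right.

The simplest example has $p=2$, $q=1$, $\Delta_0=(1,0)$, $K=1$ and $C=\sqrt2\,(1,1)^T$:

$$
\Delta=\frac{\big(1-e^{2x}+e^{x+t},\ -2e^{(3x+t)/2}\big)}{1+e^{2x}+e^{x+t}} .\tag{36}
$$

It starts as the GN kink $(-\tanh x,\,0)$ and ends as the wave $\big(-\tanh\frac{x-t}2,\,-{\rm sech}\,\frac{x-t}2\big)$, a half turn around the vacuum circle.

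For a soliton of Sec. VI at rest, the unstable mode grows at the rate $\frac12\cos\phi$, with $\phi=0$ for the kink. This rate is not suppressed by $1/N$. The decay fits the picture of Andrei, Douglas and Jerez [14], according to which current-current models with unequal numbers of left and right movers flow to a gapless fixed point.

## IX. DUALITY WITH MULTIFLAVOR ZAKHAROV-MIKHAILOV MODELS

The Majorana argument of Ref. [10] carries over to all even $p$ and $q$. Write

$$
\psi_{1a}^{(i)}=\frac{\chi_{1a}^{(i)}-i\chi_{1a}^{(N+i)}}{\sqrt2},\qquad \psi_{2b}^{(i)}=\frac{\chi_{2b}^{(N+i)}+i\chi_{2b}^{(i)}}{\sqrt2}.
$$

The bilinear in Eq. (3) becomes $i\sum_{i=1}^{2N}\chi_{1a}^{(i)}\chi_{2b}^{(i)}$. Reordering the anticommuting fields gives

$$
\mathcal L_{\rm int}=\frac{g^2}2\sum_{i,j=1}^{2N}\Big(\sum_a\chi_{1a}^{(i)}\chi_{1a}^{(j)}\Big)\Big(\sum_b\chi_{2b}^{(i)}\chi_{2b}^{(j)}\Big).\tag{37}
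$$

This is an so(2N) current-current interaction with levels $p$ and $q$, the orthogonal analog of the fermion models used by Polyakov and Wiegmann [15].

We now pair flavors instead of colors, $\Psi_{1a}^{(i)}=(\chi_{1,2a-1}^{(i)}-i\chi_{1,2a}^{(i)})/\sqrt2$, and similarly for $\Psi_2$. The first factor in Eq. (37) becomes $\sum_a(\Psi_{1a}^{(i)*}\Psi_{1a}^{(j)}-\Psi_{1a}^{(j)*}\Psi_{1a}^{(i)})$, and the second has the same form. Model (3) is therefore the ZM model (1) with $2N$ colors, $p/2$ left-handed flavors and $q/2$ right-handed flavors. Equation (18) gives the multisoliton solutions of all these models.

## X. SUMMARY

Two real matrices and one inequality describe the multisoliton dynamics of the O(p)_L×O(q)_R GN models at large $N$. Table I lists the elementary solitons for $p=q=2$, where the model is dual to the original ZM model.

| Soliton | Eigenvalues of $K$ | Polarization | Vacuum at $x\to\infty$ | Mass |
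|---|---|---|---|---|
| Kink | $1$ | real | reflection | $N/\pi$ |
| DHN baryon | $e^{\pm i\phi}$ | $\sigma=0$ | $1$ | $(2N/\pi)\cos\phi$ |
| Twisted baryon | $e^{\pm i\phi}$ | $0<\lvert\sigma\rvert<1$ | rotation, Eq. (26) | $(2N/\pi)\cos\phi$ |
| Shei kink | $e^{\pm i\phi}$ | $\sigma=\pm1$ | rotation by $\pm(\pi-2\phi)$ | $(2N/\pi)\cos\phi$ |

*Table I. Elementary static solitons of the O(2)_L×O(2)_R model. The vacuum at $x\to-\infty$ is 1.*

In the ZM language, the two components of O(2) are the chirally broken phase and the Cooper paired phase [10]. Our results then have the following meaning.

- **Dynamics.** Equations (18) and (19) describe any number of domain walls, baryons and breathers, and Eq. (30) gives the outcome of their collisions. This solves the problem left open in Ref. [10].
- **Junctions.** The baryon was interpreted in Ref. [10] as a Josephson junction. The twisted baryon is a junction with a phase difference $\Theta$, up to $\pi-2\phi$ in magnitude, at no extra cost in energy. A passing domain wall generates the phase difference given by Eqs. (26) and (33).
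- **Chiral asymmetry.** Additional flavors of one chirality make the elementary solitons unstable. Their decay into massless waves is described exactly by Eq. (34).

The classification covers dressed potentials with exponential seeds and a filled Dirac sea. For $p>q$ it is restricted to the seeds of Sec. III with $Q_\parallel>0$. Mean fields with radiation and the spectrum at finite $N$ are not addressed here.
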